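\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}

\title{The Aronson-Weinberger genotype system: spreading speed and convergence to a traveling wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\vspace{10pt}

\begin{abstract}
We consider the reaction-diffusion system for three genotypes from which Aronson and Weinberger derived, as an approximation, their scalar equation of population genetics. We first identify the minimal speed of its traveling waves and prove that there is a unique {\it critical} wave. Next, in any space dimension, we show that the genotype frequencies of every invasion starting from a compact set converge uniformly to those of this wave, and we locate the front up to $o(1)$. Unless the heterozygote is the fittest genotype, the speed does not depend on dominance: a recessive allele spreads as fast as a dominant one, in contrast with the prediction of the scalar equation. Dominance then shows up in the logarithmic delay of the front.\\

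\noindent{\underline{Key Words:} population genetics, reaction-diffusion system, traveling wave, spreading speed, logarithmic delay, Liouville type result.}\\

\noindent{\underline{AMS Subject Classifications:} 35K57, 35C07, 35B40, 92D10.}
\end{abstract}

\section{Introduction}\label{s:intro}

We consider the selection-migration system
\begin{equation}\label{AW}
\left\{
\begin{aligned}
&\partial_t\rho_1=\Delta\rho_1-\tau_1\rho_1+\frac r\rho\Big(\rho_1+\frac{\rho_2}2\Big)^2,\\
&\partial_t\rho_2=\Delta\rho_2-\tau_2\rho_2+\frac{2r}\rho\Big(\rho_1+\frac{\rho_2}2\Big)\Big(\rho_3+\frac{\rho_2}2\Big),\\
&\partial_t\rho_3=\Delta\rho_3-\tau_3\rho_3+\frac r\rho\Big(\rho_3+\frac{\rho_2}2\Big)^2,
\end{aligned}
\right.\qquad t>0,\ x\in\R^N,
\end{equation}
of Aronson and Weinberger \cite{AW75,AW78}. The unknowns $\rho_1,\rho_2,\rho_3$ are the densities of the genotypes $\mathtt{aa}$, $\mathtt{aA}$, $\mathtt{AA}$ in a randomly mating population, and $\rho=\rho_1+\rho_2+\rho_3$. The birth rate is $r>0$, and $\tau_1,\tau_2,\tau_3$ are the death rates. We denote the advantages of $\mathtt{AA}$ and $\mathtt{aA}$ over the resident $\mathtt{aa}$ by
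$$
s:=\tau_1-\tau_3,\qquad \sigma:=\tau_1-\tau_2.
$$
The reaction terms are homogeneous of degree one. Hence the density behind an invasion front becomes exponentially larger than the density ahead of it. In addition, \eqref{AW} is neither cooperative nor competitive. In this paper we determine the speed, the position and the shape of the front along which the allele $\mathtt A$ spreads.

\medskip

Aronson and Weinberger did not study the large time behavior of \eqref{AW} itself. They argued that, if $r$ is large, selection is weak and time is not too large, the frequency $p=(\rho_3+\rho_2/2)/\rho$ of $\mathtt A$ is close to a solution of
\begin{equation}\label{scalar}
\partial_tp=\Delta p+p(1-p)\big(\sigma(1-p)+(s-\sigma)p\big).
\end{equation}
They then built the theory of spreading speeds for a class of equations containing \eqref{scalar}. When $\max(s,\sigma)>0$, the spreading speed of \eqref{scalar} is explicit, see \cite{AW78,HR}:
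\begin{equation}\label{scalar-speed}
c_{\rm sc}=2\sqrt\sigma\quad\text{if }\sigma\ge \frac s4,\qquad c_{\rm sc}=\frac{s}{\sqrt{2s-4\sigma}}\quad\text{if }\sigma\le\frac s4.
\end{equation}

In the {\it heterozygote intermediate case} $0\le\sigma\le s$, equation \eqref{scalar} is monostable. The allele $\mathtt A$ is {\it recessive} if $\sigma=0$ and {\it dominant} if $\sigma=s$, while $\sigma=s/2$ gives the equation of Fisher \cite{Fisher} and Kolmogorov, Petrovsky and Piskunov \cite{KPP}. For $\sigma\ge s/2$ the nonlinearity is of KPP type. Fronts of KPP equations issued from compactly supported data are located at $|x|=c_{\rm sc}t-\frac{N+2}{c_{\rm sc}}\ln t+O(1)$, as proved by Bramson \cite{Bramson} for $N=1$ and by G\"artner \cite{Gartner} for $N\geq 2$. PDE proofs and refinements are given in \cite{HNRR,Ducrot,NRR,RRR}.

In the {\it heterozygote superior case} $\sigma>\max(s,0)$, the nonlinearity is again of KPP type, and both alleles coexist behind the front.

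Last, in the {\it heterozygote inferior case} $\sigma<0<s$, equation \eqref{scalar} is bistable. Small data die out, whereas large data spread \cite{AW78,FM}.

Much less is known on \eqref{AW}. Souplet and Winkler \cite{SW1} treated the recessive case. They proved, for birth rates above a threshold, that $\mathtt a$ is always eliminated when $N\le2$, but not when $N\ge3$. In \cite{SW2} they decided, for all birth and death rates, whether the less fit allele can survive, and they estimated the decay rate of its frequency. For a modified system with population control, Weinberger \cite{W} obtained a lower bound and a larger upper bound for the speed. To our knowledge, the spreading speed of \eqref{AW} has not been determined in general, and neither the front position nor the convergence to a traveling wave has been obtained. The description of waves in diploid models away from Hardy-Weinberg proportions is also mentioned as an open question in \cite{RC}.

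Our aim is to settle these questions for \eqref{AW}, in all three cases, for every $r>0$ and every $N\ge1$.

\section{Main results}\label{s:results}

We factor out the growth of the resident population by setting
$$
X=(u,h,v):=e^{(\tau_1-r)t}\Big(\rho_3,\frac{\rho_2}2,\rho_1\Big),
$$
and we introduce the allele densities and frequencies
$$
A:=u+h,\qquad B:=v+h,\qquad p:=\frac A{A+B},\qquad q:=\frac B{A+B}.
$$
With $L:=\partial_t-\Delta$ and $\Theta:=\frac{AB}{A+B}=qA=pB$, system \eqref{AW} becomes
\begin{equation}\label{system}
Lu=(s-r)u+rpA,\qquad Lh=(\sigma-r)h+r\Theta,\qquad Lv=-rv+rqB.
\end{equation}
The vector of genotype frequencies is $P(X):=(u,2h,v)/(A+B)$. We always assume $\max(s,\sigma)>0$, and we define
$$
c^*:=2\sqrt{\max(s,\sigma)}.
$$
For \eqref{system}, the relevant distinction turns out to be
$$
\text{(I)}\ \ s>\max(\sigma,0),\qquad\qquad \text{(II)}\ \ s=\sigma>0,\qquad\qquad \text{(III)}\ \ \sigma>\max(s,0).
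$$

The state left behind the front is $P^*:=(1,0,0)$ in cases (I) and (II). In case (III) it is $P^*:=P(X^*)$, where $e^{\lambda t}X^*$ is the positive solution of \eqref{system} given by
\begin{equation}\label{Xstar}
h^*=1,\qquad A^*=\frac{\sigma-s}{\lambda-s},\qquad B^*=\frac\sigma\lambda,\qquad \lambda-\sigma+r=r\Theta^*,\qquad s_+<\lambda<\sigma.
\end{equation}
Here $s_\pm=\max(\pm s,0)$. There is exactly one such $\lambda$, because $\Theta^*=(1/A^*+1/B^*)^{-1}$ is decreasing in $\lambda$, is larger than $1$ near $s_+$, and equals $1/2$ at $\sigma$.

\begin{definition}[Traveling wave, critical wave]\label{def:tw}
A traveling wave with speed $c\ge0$ is a positive solution of \eqref{system} of the form $\Phi(x\cdot\e-ct)$, where $\e\in\Sph$ and $\Phi=(U,H,V)$ satisfies
$$
\Phi(+\infty)=(0,0,1),\qquad P(\Phi)(-\infty)=P^*.
$$
It is called critical if $c=c^*$ and $(U+H)(\xi)\le C(1+|\xi|)e^{-c^*\xi/2}$ on $\R$ for some $C>0$.
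\end{definition}

\begin{theorem}[Minimal speed and critical wave]\label{th:tw}
System \eqref{system} has no traveling wave with speed $0\le c<c^*$. It has a critical wave $\Phi$, which is unique up to translation.
\end{theorem}

The proof is given in Section \ref{s:tw}, except for the existence in cases (II) and (III), which is a by-product of Section \ref{s:conv}. Uniqueness follows from a Liouville type result for entire solutions. The delicate range is $0<\sigma<s$, where the two alleles interact like a prey and a predator. There we show that going once around the feedback loop between $A$ and $B$ contracts the distance to the wave by an explicit factor.

\medskip

We next turn to the Cauchy problem, with an initial datum such that
\begin{equation}\label{data}
\begin{gathered}
u_0,h_0,v_0\text{ are continuous and nonnegative},\quad u_0+h_0\not\equiv0,\\
u_0,\ h_0\text{ and }v_0-1\text{ are compactly supported}.
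\end{gathered}
\end{equation}
The nonlinearities, extended by $0$ at the origin, are globally Lipschitz on $[0,\infty)^3$. Thus there is a unique global solution which is bounded and uniformly continuous on bounded time intervals. It is classical and positive for $t>0$.

When $\sigma\le0$, a small amount of $\mathtt A$ may fail to establish itself \cite{SW1,SW2}. As for bistable equations, we then consider the solutions for which {\it invasion} occurs, that is
\begin{equation}\label{invasion}
p(t,\cdot)\to1\quad\text{locally uniformly as }t\to\infty.
\end{equation}
This holds when $\mathtt{AA}$ initially occupies a large ball, see Remark \ref{rem:large}.

\begin{theorem}[Convergence to the critical wave]\label{th:cauchy}
Let $X$ solve \eqref{system} with an initial datum satisfying \eqref{data}. If $\sigma\le0$, assume \eqref{invasion}. Set
$$
\kappa:=N+2\quad\text{if }\sigma\ne s,\qquad \kappa:=N\quad\text{if }\sigma=s.
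$$
Then there is a continuous function $\eta:\Sph\to\R$ such that
\begin{equation}\label{main}
\lim_{t\to\infty}\ \sup_{x\ne0}\left|P(X(t,x))-P(\Phi)\Big(|x|-c^*t+\frac\kappa{c^*}\ln t-\eta\Big(\frac x{|x|}\Big)\Big)\right|=0.
\end{equation}
\end{theorem}

Sections \ref{s:cauchy} and \ref{s:conv} contain the proof. In particular the spreading speed is $c^*$, whatever the birth rate. In case (I) it equals $2\sqrt s$ and is strictly larger than \eqref{scalar-speed}. The ratio $c^*/c_{\rm sc}$ is $\sqrt2$ in Fisher's case $\sigma=s/2$, is $2\sqrt2$ for a recessive allele, and tends to infinity as $\sigma/s\to-\infty$. So the discrepancy persists for large $r$ and weak selection. This is consistent with \cite{AW75}, where the approximation is only claimed for a limited time. In case (II), equation \eqref{scalar} has the right speed but the wrong logarithmic delay. Only in case (III) are both correct.

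The exact equation for $p$ contains the drift term $2\nabla\ln\rho\cdot\nabla p$, whose role in moving clines is classical \cite{Barton}. In case (I) this term controls the front: the growing bulk of $\mathtt{AA}$ individuals behaves like a solution of a linear equation {\it inside} an expanding ball, with absorption on the boundary. In case (III), as for the KPP equation, the relevant linear problem is posed {\it outside} the ball. In case (II) there is no absorption.

That the interior linear Dirichlet problem also produces Bramson's logarithmic term was found by Allwright \cite{Allwright}. The use of the exterior problem, and the scheme ``sharp bounds, then a Liouville type result'', come from \cite{HNRR}. Reading the limiting shift from the slope of a linear problem is the idea of \cite{NRR,RRR}. Here we compute this slope through the classical Appell transform \cite{Appell}, which handles the interior and exterior problems together.

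\section{Traveling waves}\label{s:tw}

\subsection{Preliminary identities and observations}

After rescaling $t$ and $x$, which modifies $r$, we assume in the rest of the paper that
$$
\max(s,\sigma)=1,\qquad c^*=2,\qquad\text{and we set}\quad \ell:=|s-\sigma|.
$$
The letters $C$ and $\nu$ denote positive constants, respectively large and small, which may change from line to line. We write $f\asymp g$ if $\nu g\le f\le Cg$, and $G_t$ is the heat kernel. We often apply the maximum principle to the maximum (or minimum) of finitely many smooth functions. A differential inequality for such a function means that it holds, at each point, for the functions which realize the maximum (or minimum) there.

Since $pA=A-\Theta$ and $qB=B-\Theta$, a solution of \eqref{system} satisfies
\begin{equation}\label{linear}
LA=su+\sigma h,\qquad LB=\sigma h,\qquad L(A-B)=su.
\end{equation}
We also record that
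\begin{equation}\label{dTheta}
\partial_A\Theta=q^2,\qquad\partial_B\Theta=p^2,\qquad p^2+q^2\le1.
\end{equation}
Our main unknown is a weighted count $Z$ of the $\mathtt A$ alleles. We define
$$
(Z,J):=\left\{
\begin{aligned}
&\Big(A+\frac\ell r\,u,\ \ell\, qA\Big)&&\text{in case (I)},\\
&(A,\ 0)&&\text{in case (II)},\\
&\Big(A-\frac\ell{\ell+r}\,u,\ \frac{\ell r}{\ell+r}\,pA\Big)&&\text{in case (III)}.
\end{aligned}
\right.
$$
From \eqref{linear} and the $u$-equation,
\begin{equation}\label{eqZ}
LZ=Z-J,\qquad Z\asymp A.
\end{equation}

Fix $\e\in\Sph$ and write $\xi=y\cdot\e$. If $X$ solves \eqref{system} then, by homogeneity, $(t,y)\mapsto e^{\xi}X(t,y+2t\e)$ solves the {\it weighted system}
\begin{equation}\label{weighted}
Lu=(s-1-r)u+rpA,\qquad Lh=(\sigma-1-r)h+r\Theta,\qquad Lv=-(1+r)v+rqB.
\end{equation}
{\it In the rest of this section, the letters $X,u,h,v,A,B,Z,J$ refer to solutions of \eqref{weighted}.} This system is invariant under translations and under multiplication by positive constants, and it gives $LZ=-J$. In case (I), where $\sigma=1-\ell$, it gives
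\begin{equation}\label{wI}
\begin{gathered}
LA=\ell(u-A),\qquad Lu=r(A-\Theta-u),\qquad Lh=-(\ell+r)h+r\Theta,\\
LB=-B+\sigma h=-\ell B-\sigma v,\qquad Lv=-(1+r)v+r(B-\Theta).
\end{gathered}
\end{equation}
In cases (II) and (III), it gives
\begin{equation}\label{wIII}
LA=\ell(h-A),\qquad LB=h-B,\qquad Lh=r(\Theta-h),\qquad Lu=-(\ell+r)u+rpA.
\end{equation}

All functions below are defined for every $t\in\R$. Limits as $\xi\to\pm\infty$ are uniform with respect to $t$ and to the component of $y$ orthogonal to $\e$.

\begin{lemma}\label{lem:mp}
Let $\psi\ge0$ be the maximum of finitely many smooth functions.
\begin{itemize}
\item[$(i)$] Assume that $L\psi\le0$ in the half-space $\{\xi>K\}$ (or $\{\xi<K\}$), that $\psi=0$ on $\{\xi=K\}$, that $\psi$ is bounded for bounded $\xi$, and that $\psi=o(|\xi|)$. Then $\psi=0$ in this half-space.
\item[$(ii)$] If $\psi$ is bounded and $L\psi\le-\nu\psi$ in $\R\times\R^N$, then $\psi\equiv0$.
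\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, we may assume that the half-space is $\{\xi>0\}$. Given $\ep>0$, we have $\psi\le\ep\xi$ on $\{\xi=0\}$ and on $\{\xi=R\}$ for all large $R$. Hence, for any $t_0$,
$$
\psi\le\ep\xi+C_Re^{-(t-t_0)/R^2}\cos(\xi/R)\quad\text{for }t\ge t_0,\ 0\le\xi\le R.
$$
Let $t_0\to-\infty$, then $R\to\infty$, then $\ep\to0$. For $(ii)$, let $t_0\to-\infty$ in $\psi\le e^{-\nu(t-t_0)}\sup\psi$.
\end{proof}

\begin{definition}[The class $\E_\gamma$]\label{def:E}
For $\gamma>0$, $\E_\gamma$ is the set of positive classical solutions of \eqref{weighted} in $\R\times\R^N$ such that
$$
B\le C(1+e^\xi),\qquad e^{-\xi}B\to1\ \text{ as }\xi\to+\infty,
$$
and
\begin{itemize}
\item in case {\rm (I)}: $Z\le C(1+\xi_-)$, and $Z/|\xi|\to\gamma$ as $\xi\to-\infty$;
\item in case {\rm (II)}: $Z\equiv\gamma$;
\item in case {\rm (III)}: $Z\le C(1+\xi_+)$, and $Z/\xi\to\gamma$ as $\xi\to+\infty$.
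\end{itemize}
\end{definition}

For solutions depending only on $\xi$, we observe that
\begin{equation}\label{shift}
e^\xi\Phi(\xi)\in\E_\gamma\quad\Longleftrightarrow\quad e^\xi\Phi(\xi-b)\in\E_{\gamma e^b}.
\end{equation}

\subsection{Construction of the wave in case (I)}

Set $\omega:=\sqrt\ell$, $\omega_1:=\min(1,\omega)$ and $\omega_2:=\max(1,\omega)$.

\begin{proposition}[A steady solution]\label{prop:steady}
In case {\rm (I)}, each class $\E_\gamma$ contains a solution $X^\circ=X^\circ(\xi)$ such that
\begin{equation}\label{logder}
0\le-(\ln A^\circ)'\le\omega,\qquad\omega_1\le(\ln B^\circ)'\le\omega_2.
\end{equation}
\end{proposition}

\begin{proof}
We use the following fact. Let $g$ be continuous with $a^2\le g\le b^2$, where $0\le a\le b$. Then $\phi''=g\phi$ has exactly one solution with $\phi(0)=1$ which is bounded at $+\infty$. This solution is positive and satisfies $a\le-\phi'/\phi\le b$. Indeed, $[a,b]$ is backward invariant for the Riccati equation $w'=w^2-g$, which therefore has a global solution with values in $[a,b]$, and $\phi=\exp(-\int_0^\xi w)$ is as required. Uniqueness holds since, by convexity, a nontrivial solution vanishing at $0$ is unbounded at $+\infty$. A symmetric statement holds at $-\infty$.

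Let $\mathcal K$ be the set of $(A,B)\in C(\R)^2$ such that $A(0)=B(0)=1$, the functions $A$ and $e^{-\omega_2\xi}B$ are nonincreasing, and the functions $e^{\omega\xi}A$ and $e^{-\omega_1\xi}B$ are nondecreasing. It is convex, and compact for locally uniform convergence. For $(A,B)\in\mathcal K$ we have $0<\Theta\le\min(A,B)\le1$. Let $h\in(0,1)$ be the bounded solution of
$$
-h''+(\ell+r)h=r\Theta.
$$
Let $\hat A$, bounded at $+\infty$, and $\hat B$, bounded at $-\infty$, solve
$$
\hat A''=\ell\min(1,h/A)\hat A,\qquad\hat B''=\big(1-\sigma\min(1,h/B)\big)\hat B,\qquad\hat A(0)=\hat B(0)=1.
$$
The coefficients lie in $[0,\omega^2]$ and $[\omega_1^2,\omega_2^2]$ respectively, so $(\hat A,\hat B)\in\mathcal K$. The map $(A,B)\mapsto(\hat A,\hat B)$ is continuous, by dominated convergence for $h$, the compactness of $\mathcal K$ and the above uniqueness. The Schauder-Tychonoff theorem provides a fixed point $(A,B)$.

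Put $u:=A-h$ and $v:=B-h$. Where $u<0$, we have
$$
u''=\ell A-(\ell+r)h+r\Theta\le(\ell+r)u.
$$
Since $u\geq-1$, Lemma \ref{lem:mp} $(ii)$ applied to $u_-$ gives $u\ge0$. The same computation gives $v\ge0$. Thus the truncations are inactive and $X=(u,h,v)$ solves \eqref{weighted}. The equations then show that $u,v>0$.

Finally, $Z$ is bounded at $+\infty$, and $0<Z''=\ell\Theta\le\ell e^{\omega_1\xi}$ for $\xi\le0$. As $Z$ is strictly convex on $\R$, it follows that $Z\sim\gamma_0|\xi|$ at $-\infty$ for some $\gamma_0>0$. Also, $B''-B=-\sigma h$ is bounded, while $B$ is bounded at $-\infty$ and unbounded at $+\infty$. Hence $B=\beta_0e^\xi+O(1)$ for some $\beta_0>0$. We take $X^\circ(\xi):=e^aX(\xi-b)$ with $e^a\gamma_0=\gamma$ and $e^{a-b}\beta_0=1$.
\end{proof}

\subsection{A Liouville type result}

\begin{proposition}[Uniqueness of entire solutions]\label{prop:liouville}
In all cases, $\E_\gamma$ has at most one element.
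\end{proposition}

\begin{proof}
\noindent{$\bullet$ \bf Cases (II) and (III).} For $X\in\E_\gamma$, the function $pA\le\min(A,A^2/B)$ is bounded and tends to $0$ as $\xi\to+\infty$. Since $u$ grows at most linearly, \eqref{wIII} yields
$$
u(t)=r\int_0^\infty e^{-(\ell+r)\theta}\,G_\theta*(pA)(t-\theta)\,d\theta,
$$
so that $u\to0$ as $\xi\to+\infty$. Consequently, if $X,\tilde X\in\E_\gamma$, the ratios $A/\tilde A$, $B/\tilde B$ and $h/\tilde h$ tend to $1$ as $\xi\to+\infty$. For $\Lambda>1$, the function
$$
\psi:=\max(A-\Lambda\tilde A,\ B-\Lambda\tilde B,\ h-\Lambda\tilde h,\ 0)
$$
thus vanishes for large $\xi$, and it is bounded. By \eqref{dTheta} and homogeneity, $\Theta-\Lambda\tilde\Theta\le\psi$. Hence \eqref{wIII} gives $L\psi\le0$, and $\psi\equiv0$ by Lemma \ref{lem:mp}. We let $\Lambda\to1$ and exchange $X$ and $\tilde X$.

\medskip

\noindent{$\bullet$ \bf Case (I).} Let $X\in\E_\gamma$. We prove that $X=X^\circ$.

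\smallskip

{\it Step 1: behavior at infinity.} The function $h\le\min(A,B)$ is bounded. Therefore both $u$ and $A$ are equivalent to $\frac{r\gamma}{r+\ell}|\xi|$ as $\xi\to-\infty$. For large $\xi$ we have $q\ge1/2$, so $LZ\le-\nu^2Z$. Lemma \ref{lem:mp} $(i)$, applied to $(Z-Ce^{-\nu\xi})_+$, shows that $A\to0$ as $\xi\to+\infty$. Lemma \ref{lem:mp} $(ii)$, applied to
$$
\big(\pm(B-e^\xi)-\ep e^\xi-|\sigma|\sup h\big)_+,\qquad\ep>0,
$$
shows that $B-e^\xi$ is bounded. Last, $f=u$ and $f=B$ satisfy $Lf\ge-Cf$, whence $f(t)\ge e^{-C}G_1*f(t-1)$. Since each of them is larger than $1$ in a half-space, we obtain
\begin{equation}\label{comparable}
u\asymp A\asymp1+|\xi|\ \text{ in }\{\xi\le0\},\qquad B\asymp e^\xi\ \text{ in }\{\xi\ge0\}.
\end{equation}
All of this applies to $X^\circ$ as well.

\smallskip

{\it Step 2: from $B$ to $A$.} Let $X$ and $\tilde X$ be two positive solutions of \eqref{weighted}. By \eqref{dTheta}, $A-\Theta$ is nonincreasing in $B$, and it is nondecreasing and $1$-Lipschitz in $A$. So \eqref{wI} gives
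\begin{equation}\label{subA}
L\max(A-\tilde A,\ u-\tilde u,\ 0)\le0\quad\text{wherever }B\ge\tilde B.
\end{equation}
We apply this to $X$ and $X^\circ(\cdot-b)$, in either order. By Step 1, the maximum $\psi$ in \eqref{subA} tends to $0$ at $+\infty$ and is $o(|\xi|)$ at $-\infty$. Lemma \ref{lem:mp} $(i)$, applied to $(\psi-\ep)_+$, shows that for all $b\in\R$
\begin{equation}\label{BtoA}
B\ge B^\circ(\cdot-b)\ \Rightarrow\ A\le A^\circ(\cdot-b),\qquad B\le B^\circ(\cdot-b)\ \Rightarrow\ A\ge A^\circ(\cdot-b).
\end{equation}
Here and in the next step, the inequalities are meant in the whole of $\R\times\R^N$.

\smallskip

{\it Step 3: from $A$ to $B$.} Let $X$ and $\tilde X$ be two positive solutions such that $B-\tilde B$, $h$ and $\tilde h$ are bounded. If $\sigma\ge0$ and $A\le\tilde A$, then \eqref{wI} and \eqref{dTheta} show that
$$
\psi:=\max(B-\tilde B,\ h-\tilde h,\ 0)\quad\text{satisfies}\quad L\psi\le-\ell\psi.
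$$
If $\sigma<0$ and $A\ge\tilde A$ then, since $\ell+\sigma=1$,
$$
\psi:=\max(B-\tilde B,\ v-\tilde v,\ 0)\quad\text{satisfies}\quad L\psi\le-\psi.
$$
In both situations $B\le\tilde B$, by Lemma \ref{lem:mp} $(ii)$. By Step 1 this applies, in either order, to $X$ and
$$
X_\theta(\xi):=e^\theta X^\circ(\xi-\theta),\qquad\theta\in\R.
$$

\smallskip

{\it Step 4: a first trapping.} We claim that, for some $\theta\ge0$,
\begin{equation}\label{trap}
A_{-\theta}\le A\le A_\theta\quad\text{in }\R\times\R^N.
\end{equation}
By Step 1 and \eqref{logder}, for $b$ large we have
$$
B^\circ(\xi-b)\le B\le B^\circ(\xi+b)\ \text{ in }\{\xi\ge0\},\qquad A^\circ(b)\le u\le A\le u^\circ(-b)\ \text{ on }\{\xi=0\}.
$$
From \eqref{subA} and Lemma \ref{lem:mp} $(i)$, we get $A^\circ(\xi+b)\le A\le A^\circ(\xi-b)$ in $\{\xi\ge0\}$. In $\{\xi\le0\}$ we have $A\asymp A^\circ$ by \eqref{comparable}. As $A^\circ$ is nonincreasing, \eqref{trap} holds for $\theta$ large.

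\smallskip

{\it Step 5: contraction.} Assume \eqref{trap} for some $\theta\geq0$, and set $\theta_1:=|1/\omega-1|\,\theta$. If $\sigma\ge0$, then $\omega\le1$ and $(\ln B^\circ)'\ge\omega$. Step 3 gives
$$
B^\circ(\xi+\theta-\theta/\omega)\le B_{-\theta}\le B\le B_\theta\le B^\circ(\xi-\theta+\theta/\omega).
$$
If $\sigma<0$, then $\omega>1$ and $(\ln B^\circ)'\le\omega$. Step 3 gives
$$
B^\circ(\xi-\theta+\theta/\omega)\le B_\theta\le B\le B_{-\theta}\le B^\circ(\xi+\theta-\theta/\omega).
$$
In both cases $B^\circ(\xi-\theta_1)\le B\le B^\circ(\xi+\theta_1)$, and \eqref{BtoA} yields
$$
A^\circ(\xi+\theta_1)\le A\le A^\circ(\xi-\theta_1).
$$
Define $\theta_2\in[0,\theta_1]$ by $\theta_2=\omega(\theta_1-\theta_2)$. Since $-(\ln A^\circ)'\le\omega$, we have $A^\circ(\xi-\theta_1)\le A_{\theta_2}(\xi)$ and $A^\circ(\xi+\theta_1)\ge A_{-\theta_2}(\xi)$. Hence \eqref{trap} holds with $\theta$ replaced by
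$$
\theta_2=\frac{|1-\omega|}{1+\omega}\,\theta.
$$
Iterating, we find $A=A^\circ$. Then $B=B^\circ$ by Step 3, and $h=-LA/\ell=h^\circ$.
\end{proof}

\subsection{Proof of Theorem \ref{th:tw}}

Consider a traveling wave with speed $c$. By \eqref{eqZ}, the profile $f$ of its weighted allele count is positive and solves $f''+cf'+(1-o(1))f=0$. This holds as $\xi\to-\infty$ in cases (I) and (II), and as $\xi\to+\infty$ in case (III). If $0\le c<2$, the Sturm comparison theorem forces $f$ to vanish, which is a contradiction.

Let now $\Phi$ be a critical wave and $X:=e^\xi\Phi(\xi)$. Then $Z\le C(1+|\xi|)$, $e^{-\xi}B\to1$ at $+\infty$, and $B\le CA$ near $-\infty$. Note that a positive function with at most linear growth, which satisfies $f''\ge\nu^2f$ near one end of $\R$, decays exponentially there (compare with $Ce^{-\nu|\xi|}+\ep e^{\nu|\xi|}$).
\begin{itemize}
\item In case (I), this applies to $B$ at $-\infty$, since $B''\ge\omega_1^2B$, and to $Z$ at $+\infty$. As $0<Z''\le\ell B$, we get $Z\sim\gamma|\xi|$ at $-\infty$ with $\gamma>0$.
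\item In case (II), $Z''=0$ and $Z>0$, so $Z$ is a positive constant.
\item In case (III), this applies to $Z$ at $-\infty$. As $0<Z''\le CA^2/B$, we get $Z\sim\gamma\xi$ at $+\infty$ with $\gamma>0$.
\end{itemize}
In each case $B$ is bounded near $-\infty$, and $X\in\E_\gamma$ for some $\gamma$. Uniqueness up to translation follows from \eqref{shift} and Proposition \ref{prop:liouville}.

In case (I), $e^{-\xi}X^\circ(\xi)$ is a critical wave. In cases (II) and (III), existence is obtained in subsection \ref{ss:end}, from arguments which do not rely on Theorem \ref{th:tw}. \qed

\section{The Cauchy problem}\label{s:cauchy}

From now on $X$ is the solution of \eqref{system} considered in Theorem \ref{th:cauchy}. It is convenient to prescribe the initial datum at a large time $t=T$ rather than at $t=0$. This only adds a constant to $\eta$.

\subsection{Preliminaries}

Let $M:=\sup(v_0+h_0)\geq 1$.

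\begin{lemma}\label{lem:prelim}
We have $B\le M+CA$, and $A-B\ge-M$ in cases {\rm (I)} and {\rm (II)}. Moreover there is $\delta\in(0,1)$, independent of $T$, such that $LZ\le(1-\delta)Z$ on the set $\{A\le B\}$ in case {\rm (I)}, and on the set $\{Z\ge1\}$ in case {\rm (III)}. Last, in case {\rm (III)},
\begin{equation}\label{quadratic}
J\le CZ^2\quad\text{for }t\ge T+1.
\end{equation}
\end{lemma}

\begin{proof}
In cases (I) and (II), $L(A-B)=u\ge0$, so $A-B\ge-M$. In case (I), $J\ge\ell A/2$ where $A\le B$.

In case (III), let $C_0$ be such that $A\le C_0Z$. Where $B>KZ$ we have $p\le C_0/K$, and so
$$
L(B-KZ)=h-KZ+KJ\le(C_0-K+\ell C_0^2)Z\le0
$$
if $K$ is large. Hence $B\le M+KZ$. In particular $p\ge\nu$ where $Z\ge1$, which provides $\delta$. Finally $LB\ge0$ and \eqref{data} give $B\ge\nu$ for $t\ge T+1$, whence \eqref{quadratic}.
\end{proof}

We use the logarithm of a heat kernel as a moving coordinate. Set $k:=\kappa/2$ and $j:=k-N/2$, so that $j=1$ in cases (I) and (III), and $j=0$ in case (II). Define
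$$
z(t,x):=\frac{|x|^2}{4t}-t+k\ln t,\qquad Q:=|\nabla z|^2=\frac{|x|^2}{4t^2}=1+\frac{z-k\ln t}t.
$$
We take $T\geq 3$ so large that $k\ln t\le t/2$ for $t\ge T$, and that $z(T,\cdot)\le-T/2$ on the supports of $u_0$, $h_0$ and $v_0-1$. The set $\{z=0\}$ is the sphere of radius
$$
m(t):=2\sqrt{t^2-kt\ln t}=2t-k\ln t+o(1),
$$
and
\begin{equation}\label{z-m}
z=(|x|-m(t))\,\frac{|x|+m(t)}{4t},\qquad |z|\ge\frac14\big||x|-m(t)\big|.
\end{equation}
Since $Lz=-Q-1+j/t$, we have
\begin{equation}\label{expz}
Le^{-\mu z}=\mu\Big(1-\frac jt+(1-\mu)Q\Big)e^{-\mu z},\qquad\mu\in\R.
\end{equation}

In case (II), $A=e^{t-T}G_{t-T}*A_0$ with $A_0=u_0+h_0$. Expanding the Gaussian, we find
\begin{equation}\label{caseII}
\lim_{t\to\infty}\sup_{|x|\le3t}\Big|e^zA-\Gamma\Big(\frac xt\Big)\Big|=0,\qquad\Gamma(y):=\frac{e^{-T(1+|y|^2/4)}}{(4\pi)^{N/2}}\int_{\R^N} e^{y\cdot y'/2}A_0(y')\,dy'>0.
\end{equation}

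To treat the two other cases together, we put
$$
\zeta:=-z\quad\text{in case (I)},\qquad\zeta:=z\quad\text{in case (III)}.
$$
In these cases, for any smooth $W$,
\begin{equation}\label{conj}
(L-1)(e^{-z}W)=e^{-z}\cL W,\qquad\cL W:=LW+\frac xt\cdot\nabla W-\frac Wt.
\end{equation}
For a function $\phi$ of $\zeta=\pm z$,
\begin{equation}\label{Lphi}
\cL[\phi(\zeta)]=-Q\phi''+\frac{\zeta\phi'-\phi\pm(1-k\ln t)\phi'}t.
\end{equation}
For the functions $\phi$ used below, $\phi'$ and $\zeta\phi'-\phi$ are bounded, so the last term is $O(t^{-1}\ln t)$ uniformly in $x$. It will be absorbed thanks to the inequality
\begin{equation}\label{slack}
t^{-9/8}(2+\zeta)+Q(2+\zeta)^{-3}\ge t^{-7/8},\quad\text{for }\zeta\ge-1\text{ and $t$ large}.
\end{equation}
Indeed, either $2+\zeta\ge t^{1/4}$, or $Q\ge1/2$ and $(2+\zeta)^{-3}\ge t^{-3/4}$.

\subsection{Construction of the super-solution}

Fix a smooth function $\phi_0\ge0$ such that
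$$
\phi_0(\zeta)=0\ \text{ for }\zeta\le-2,\qquad\phi_0(\zeta)=\zeta+3-\frac1{2+\zeta}\ \text{ for }\zeta\ge-1.
$$
With $\delta$ from Lemma \ref{lem:prelim}, choose $\Lambda\ge2$ such that $\delta\Lambda\ge4\sup|\phi_0''|$, and set
$$
\overline\phi:=\Lambda+\phi_0,\qquad\overline Z:=(1-t^{-1/8})\,e^{-z}\,\overline\phi(\zeta).
$$

\begin{lemma}[Super-solution]\label{lem:super}
In cases {\rm (I)} and {\rm (III)}, for $t$ large and all $x\in\R^N$,
$$
\overline Z\ge e^{-z}\quad\text{and}\quad L\overline Z\ge\big(1-\delta\mathbf 1_{\{\zeta\le-1\}}\big)\overline Z.
$$
\end{lemma}

\begin{proof}
The first inequality follows from $\Lambda\geq2$. By \eqref{conj} and \eqref{Lphi},
$$
e^z(L-1)\overline Z=\tfrac18t^{-9/8}\,\overline\phi-(1-t^{-1/8})Q\phi_0''+O(t^{-1}\ln t).
$$
For $\zeta\ge-1$ we have $\overline\phi\ge2+\zeta$ and $-\phi_0''=2(2+\zeta)^{-3}$, so the right hand side is nonnegative by \eqref{slack}. For $\zeta\le-1$, either $\phi_0''=0$, or $|\zeta|\leq 2$ and $Q\le2$. The right hand side is then at least $-\frac12\delta\Lambda-o(1)$, which is larger than $-\delta(1-t^{-1/8})\overline\phi$.
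\end{proof}

\begin{proposition}[Upper estimates]\label{prop:upper}
If $T$ is large enough then, for all $t\ge T$,
\begin{equation}\label{upperZ}
Z\le C(1+\zeta_+)e^{-z}\ \text{ in cases {\rm (I)} and {\rm (III)}},\qquad Z\le Ce^{-z}\ \text{ in case {\rm (II)}},
\end{equation}
and
\begin{equation}\label{upperB}
|B-1|\le Ce^{-z/2}\ \text{ in }\{z\ge0\},\qquad B\le Ce^{-\mu z}\ \text{ in }\{z\le0\},
\end{equation}
where $\mu=1$ in cases {\rm (II)} and {\rm (III)}, and $0<\mu<1$ in case {\rm (I)}.
\end{proposition}

\begin{proof}
In case (II), \eqref{upperZ} follows from $Le^{-z}=e^{-z}$.

In case (III), we have $\overline Z(T,\cdot)\ge e^{T/2}$ on the support of $Z(T,\cdot)$. So $Z\le\overline Z$ at time $T$, if $T$ is large. At a point where $Z>\overline Z$ and $z\le-1$, we have $Z\ge1$. By Lemmas \ref{lem:prelim} and \ref{lem:super}, $L(Z-\overline Z)\le Z-\overline Z$ wherever $Z>\overline Z$. Hence $Z\le\overline Z$.

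In case (I), fix $\ep>0$ such that $\ep(1+|\sigma|)\overline\phi\le1/2$ on $(-\infty,0]$. Then take $T$ so large that $Z\le\ep\overline Z$ at time $T$. Let $t_1$ be the supremum of the times $t'\ge T$ such that $A\le B$ in $\{z\ge1,\ T\le t\le t'\}$. Up to time $t_1$, Lemmas \ref{lem:prelim} and \ref{lem:super} give $A\leq Z\le\ep\overline Z$. In $\{z\ge0\}$, this and \eqref{expz} imply
$$
A\le\tfrac12e^{-z},\qquad L(1-B)\le|\sigma|A\le\tfrac12e^{-z}\le Le^{-z}.
$$
Moreover $1-B\le e^{-z}$ on the parabolic boundary of $\{z>0\}$, hence inside. Therefore $B-A\ge1-\frac3{2e}>0$ in $\{z\ge1\}$ up to time $t_1$. By uniform continuity, $t_1=\infty$. This proves \eqref{upperZ}.

By \eqref{upperZ} and Lemma \ref{lem:prelim}, $B$ is bounded on $\{z=0\}$. In $\{z\ge0\}$ we have $|LB|\le Ce^{-z/2}$, $Le^{-z/2}\ge\frac14e^{-z/2}$, and $B=1$ at time $T$. This gives the first part of \eqref{upperB}. In cases (II) and (III), the second part follows from $B\le M+CA$. In case (I), pick $\mu\in(\sigma_+,1)$. Then $LB\le\sigma_+B$, while $Le^{-\mu z}\ge\sigma_+e^{-\mu z}$ for large $t$. We conclude by comparison in $\{z\le0\}$.
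\end{proof}

The time $T$ is now fixed.

\subsection{Construction of the sub-solution}

In $\{\zeta\ge0\}$, we set
$$
\underline Z:=(1+t^{-1/8})\,e^{-z}\Big(\zeta-2+\frac1{1+\zeta}\Big).
$$
Notice that $\underline Z\le-1$ on $\{\zeta=0\}$. By \eqref{conj} and \eqref{Lphi},
$$
e^z(L-1)\underline Z\le-\tfrac18t^{-9/8}(2+\zeta)-2Q(1+\zeta)^{-3}+O(t^{-1}\ln t).
$$
In view of \eqref{slack}, there is $T_0\ge1$, depending only on $N$, such that
\begin{equation}\label{sub}
L\underline Z\le\underline Z-Q(1+\zeta)^{-3}e^{-z}\quad\text{in }\{\zeta\ge0,\ t\ge T_0\}.
\end{equation}
We also require $k\ln t\le t/2$ for $t\ge T_0$.

In case (I) we compare $\underline Z$ with $D:=A-B=u-v$. Whatever $r$ and $\sigma$, it satisfies
\begin{equation}\label{eqD}
LD=u\ge D,\qquad D\ge-M.
\end{equation}
This is the reason why the speed does not depend on dominance.

\begin{lemma}\label{lem:takeoff}
In case {\rm (I)}, for every $R>0$ there is $(t_0,x_0)$ such that $D(t_0,x)\ge R$ for $|x-x_0|\le R$.
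\end{lemma}

\begin{proof}
Assume $\sigma>0$. Then $LA\ge\sigma A$ and $LB\le\sigma B$. On the unit ball and for large $t$, we deduce that $A\ge\nu t^{-N/2}e^{\sigma t}$ and $B\le Ce^{\sigma t}$, hence $pA\ge\nu t^{-N}e^{\sigma t}$. We apply Duhamel's formula on $[t-1,t]$, first to $u$ and then to $D+M\ge0$. It shows that $u\to\infty$, and then $D\to\infty$, locally uniformly.

Assume $\sigma\le0$, so that $B\le M$. By \eqref{invasion}, on any given ball we have $LA\ge A-\ell B\ge A/2$ for large $t$. Choosing a ball whose principal Dirichlet eigenvalue is less than $1/2$, we see that $A$ is unbounded. Next, $\sigma A\le LA\le A$, and $G_2(y+y')\ge\nu_RG_1(y)$ when $|y'|\le R$. Thus, for $t\geq T+1$ and $|x-x_0|\le R$,
$$
A(t+1,x)\ge e^{2\sigma}\big(G_2*A(t-1)\big)(x)\ge\nu_Re^{2\sigma-1}A(t,x_0).
$$
It remains to choose $(t,x_0)$ such that $A(t,x_0)$ is large.
\end{proof}

\begin{proposition}[Lower estimate]\label{prop:lower}
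In cases {\rm (I)} and {\rm (III)}, there is $K>0$ such that
\begin{equation}\label{lowerZ}
Z\ge\nu\,\zeta e^{-z}\quad\text{whenever }t\ge K,\ \zeta\ge K,\ |x|\le3t.
\end{equation}
\end{proposition}

\begin{proof}
In case (I), the set $\{\zeta(T_0,\cdot)\ge0\}$ is a ball. Lemma \ref{lem:takeoff} provides $(t_0,x_0)$ such that $D(t_0,\cdot+x_0)\ge M\underline Z(T_0,\cdot)$ on it. By \eqref{sub} and \eqref{eqD},
\begin{equation}\label{Dlower}
D(t-T_0+t_0,x+x_0)\ge M\underline Z(t,x)\quad\text{in }\{\zeta\ge0,\ t\ge T_0\},
\end{equation}
and we recall that $Z\ge D$.

In case (III), $LZ\ge Z-CZ^2$ for $t\geq T+1$, by \eqref{quadratic}. In $\{z\ge0,\ t\geq T_0\}$ we have $Q\ge1/2$, so $\underline Z^2\le CQ(1+z)^{-3}e^{-z}$. By \eqref{sub}, $\ep\underline Z$ is a sub-solution of $LZ=Z-CZ^2$ there, for small $\ep>0$. Moreover $LZ\ge-CZ$ yields $Z(T+2T_0,x)\ge\nu e^{-|x|^2/(6T_0)}$, whereas $\underline Z(T_0,x)\le C(1+|x|^2)e^{-|x|^2/(4T_0)}$. Hence, for small $\ep$,
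$$
Z(t+T+T_0,x)\ge\ep\underline Z(t,x)\quad\text{in }\{\zeta\ge0,\ t\ge T_0\}.
$$

In the region $|x|\le3t$, a fixed translation of $(t,x)$ changes $z$ by a bounded amount. This gives \eqref{lowerZ} in both cases.
\end{proof}

\begin{remark}\label{rem:large}
Let $\sigma\le0$. Assume that $v_0+h_0\le1$, and that $(u_0,h_0,v_0)=(1,0,0)$ on a ball of radius $R_0$. Then $M=1$, so \eqref{Dlower} requires the conclusion of Lemma \ref{lem:takeoff} for a single $R$, which depends only on $N$. By \eqref{eqD}, $D(T+t)\ge e^tG_t*(u_0-v_0)$. Taking $t=\ln(2R)$, we obtain this conclusion as soon as $R_0$ is large, without assuming \eqref{invasion}. Then \eqref{Dlower} and $B\le1$ show that \eqref{invasion} holds.
\end{remark}

\section{Convergence to the critical wave}\label{s:conv}

\subsection{The region of the front}

The above estimates locate the front up to $O(1)$. The next result identifies the shift.

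\begin{proposition}[Limiting slope]\label{prop:slope}
In cases {\rm (I)} and {\rm (III)}, there are $C>0$ and a continuous function $\gamma:\Sph\to(0,\infty)$ such that
$$
\limsup_{t\to\infty}\ \sup_{\e\in\Sph}\Big|(e^zZ)\big(t,(m(t)+\xi)\e\big)-\gamma(\e)|\xi|\Big|\le C\sqrt{|\xi|},
$$
for all $\xi\le-3$ in case {\rm (I)}, and for all $\xi\ge3$ in case {\rm (III)}.
\end{proposition}

\begin{proof}
We work for $t\ge T+1$. By \eqref{eqZ} and \eqref{conj}, $\cL(e^zZ)=-e^zJ$. In $\{\zeta\ge-2\}$ we have $e^zJ\le Ce^{-\nu|z|}$. In case (I) this follows from $J\le\ell B$ and \eqref{upperB}, and in case (III) from \eqref{quadratic} and \eqref{upperZ}.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Set $W:=\chi(\zeta)e^zZ$. By \eqref{upperZ}, $|LZ|\le CZ$ and interior parabolic estimates, $Z$ and $\nabla Z$ are bounded in the layer $\{-2\le\zeta\le-1\}$. So are the terms of $\cL W$ which involve derivatives of $\chi$. Using \eqref{z-m}, we obtain
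$$
|\cL W|\le Ce^{-\nu||x|-m(t)|}\quad\text{for all }x\in\R^N.
$$

We now perform the Appell transform
$$
\tau=-\frac1t,\qquad y=\frac xt,\qquad w(\tau,y)=\frac{W(t,x)}t.
$$
A direct computation gives $\partial_\tau w-\Delta_yw=t\,\cL W$. The sphere $|x|=m(t)$ becomes the sphere of radius
$$
R(\tau)=2\sqrt{1+k|\tau|\ln|\tau|}\ge1,
$$
and $R$ is H\"older continuous with exponent $3/4$ up to $\tau=0$. Also $|w|\le C(1+|y|^2)$ by \eqref{upperZ}. Thus Lemma \ref{lem:layer} (see Appendix) applies. It provides a continuous $g$ such that, for $\xi\geq3$,
$$
\limsup_{t\to\infty}\ \sup_{\e\in\Sph}\big|W(t,(m(t)+\xi)\e)-W(t,(m(t)-\xi)\e)-g(\e)\xi\big|\le C\sqrt\xi.
$$
At these two points $z\to\pm\xi$. So, for large $t$, $\chi(\zeta)$ equals $1$ at one of them and $0$ at the other. The estimate follows, with $\gamma=-g$ in case (I) and $\gamma=g$ in case (III). Letting $|\xi|\to\infty$ and using \eqref{lowerZ}, we get $\gamma\ge\nu>0$.
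\end{proof}

In case (II) we set $\gamma(\e):=\Gamma(2\e)$, with $\Gamma$ from \eqref{caseII}. In all cases we define $\eta:=\ln\gamma$.

\begin{proposition}[Convergence near the front]\label{prop:local}
The class $\E_1$ consists of a single solution, of the form $e^\xi\Phi(\xi)$. For every $K>0$,
\begin{equation}\label{local}
\lim_{t\to\infty}\ \sup_{||x|-m(t)|\le K}\Big|X(t,x)-\Phi\Big(|x|-m(t)-\eta\Big(\frac x{|x|}\Big)\Big)\Big|=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $t_n\to\infty$ and $\e_n\to\e$ in $\Sph$. With $\xi=y\cdot\e$, set
$$
x_n(t,y):=m(t_n)\e_n+y+2t\e,\qquad X_n(t,y):=e^\xi X(t_n+t,x_n(t,y)).
$$
Each $X_n$ solves \eqref{weighted}. Locally uniformly in $(t,y)$, we have
$$
|x_n|-m(t_n+t)\to\xi,\qquad z(t_n+t,x_n)\to\xi,\qquad x_n/|x_n|\to\e.
$$
By Proposition \ref{prop:upper} and parabolic estimates, a subsequence of $(X_n)$ converges locally uniformly to a nonnegative classical solution $X_\infty$ of \eqref{weighted} in $\R\times\R^N$.

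The conditions on $B_\infty$ in Definition \ref{def:E} follow from \eqref{upperB}. Those on $Z_\infty$, with $\gamma=\gamma(\e)$, follow from \eqref{upperZ} and Proposition \ref{prop:slope}, or from \eqref{caseII}. By the strong maximum principle $A_\infty$ and $B_\infty$ are positive, and then so are the three components of $X_\infty$. Hence $X_\infty\in\E_{\gamma(\e)}$.

This class is invariant under translations in time and in the directions orthogonal to $\e$. By Proposition \ref{prop:liouville}, $X_\infty$ depends only on $\xi$. By \eqref{shift} and Proposition \ref{prop:liouville} again, $\E_1=\{e^\xi\Phi(\xi)\}$ for a profile $\Phi$ which does not depend on $\e$, and $X_\infty=e^\xi\Phi(\xi-\eta(\e))$. Since the sequences were arbitrary and $\eta$ is continuous, \eqref{local} follows.
\end{proof}

\subsection{The region behind the front}

\begin{proposition}[Convergence behind the front]\label{prop:wake}
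We have
$$
\lim_{K\to\infty}\ \limsup_{t\to\infty}\ \sup_{\{x\,:\,z(t,x)\le-K\}}|P(X(t,x))-P^*|=0.
$$
\end{proposition}

\begin{proof}
All comparisons take place in $\Omega:=\{z<0,\ t>T+1\}$. By \eqref{local}, the functions $u,h,v$ lie between two positive constants on the parabolic boundary of $\Omega$.

\medskip

\noindent{$\bullet$ \bf Case (I).} By \eqref{upperB} and \eqref{lowerZ}, $B/A\le Ce^{-(1-\mu)|z|}$ when $t$ and $-z$ are large.

\medskip

\noindent{$\bullet$ \bf Case (II).} The function $Y:=B+h/r\asymp B$ satisfies $LY=Y-qB$. Let $\ep>0$. On the set $\{Y>\ep A\}$, $q$ is bounded below, so $qB\ge(1-\alpha)Y$ for some $\alpha=\alpha(\ep)\in(0,1)$. As $LA=A$, we have $L(Y-\ep A)\le\alpha(Y-\ep A)$ on this set. By \eqref{expz}, $Le^{-\alpha z}\ge\alpha e^{-\alpha z}$. Hence
$$
B\le Y\le\ep A+C_\ep e^{-\alpha z}\quad\text{in }\Omega.
$$
By \eqref{caseII}, $A\ge\nu e^{-z}$ in $\Omega$ for large $t$. Thus $B/A\le\ep+C_\ep e^{-(1-\alpha)|z|}$, which is enough.

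\medskip

\noindent{$\bullet$ \bf Case (III).} With the notation \eqref{Xstar}, set $a:=A/A^*$ and $b:=B/B^*$. Then
$$
(L-\lambda)a=(\lambda-s)(h-a),\qquad(L-\lambda)b=\lambda(h-b),\qquad(L-\lambda)h=r\Theta^*\Big(\frac\Theta{\Theta^*}-h\Big).
$$
By monotonicity and homogeneity, $\Theta/\Theta^*$ lies between $a$ and $b$. Therefore $\overline f:=\max(a,b,h)$ and $\underline f:=\min(a,b,h)$ satisfy
$$
(L-\lambda)\overline f\le(\lambda-s_+)(h-\overline f),\qquad(L-\lambda)\underline f\ge(\lambda-s_+)(h-\underline f)\ge0.
$$
Let $\alpha:=s_+/\lambda\in[0,1)$. Subtracting these inequalities, and using the concavity of the power $\alpha$, we get
$$
L(\overline f-\underline f)\le s_+(\overline f-\underline f),\qquad L\big(\underline f^{\,\alpha}\big)\ge s_+\underline f^{\,\alpha}.
$$
Hence $\overline f-\underline f\le C\underline f^{\,\alpha}$ in $\Omega$. Since $Q\le1$ in $\Omega$, \eqref{expz} gives $Le^{-\lambda z/2}\le\lambda e^{-\lambda z/2}$ there, so $\underline f\ge\nu e^{-\lambda z/2}$. We conclude that
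$$
0\le\overline f/\underline f-1\le Ce^{-(1-\alpha)\lambda|z|/2}\quad\text{in }\Omega.
$$
Thus $X/h\to X^*$ as $z\to-\infty$, uniformly in $\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{th:cauchy}}\label{ss:end}

Let $\Phi$ be given by Proposition \ref{prop:local}. Since $e^\xi\Phi(\xi)\in\E_1$, the function $\Phi(x\cdot\e-2t)$ is a positive solution of \eqref{system}. It satisfies $\Phi(+\infty)=(0,0,1)$ and the growth bound of Definition \ref{def:tw}. By \eqref{local} and Proposition \ref{prop:wake}, $P(\Phi)(-\infty)=P^*$. So $\Phi$ is a critical wave, which completes the proof of Theorem \ref{th:tw}.

Let $\ep>0$, and take $K$ large. We compare $P(X(t,x))$ with $P(\Phi)(|x|-m(t)-\eta(x/|x|))$ for large $t$, keeping \eqref{z-m} in mind.
\begin{itemize}
\item If $|x|\ge m(t)+K$, both are within $\ep$ of $(0,0,1)$, by Proposition \ref{prop:upper}.
\item If $0<|x|\le m(t)-K$, both are within $\ep$ of $P^*$, by Proposition \ref{prop:wake}.
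\item In the remaining annulus, their difference tends to $0$ uniformly, by \eqref{local} and $\Phi>0$.
\end{itemize}
As $P(\Phi)$ is uniformly continuous, we may replace $m(t)$ by $2t-\frac\kappa2\ln t$. Undoing the shift of the initial time and the rescaling, we obtain \eqref{main}. \qed

\appendix

\section{A result on the heat equation}

This Appendix contains the estimate used in Proposition \ref{prop:slope}. It concerns the heat equation with a source which concentrates on a sphere at the final time. As in the classical theory of single layer potentials, the singular contributions cancel between two mirror points.

\begin{lemma}\label{lem:layer}
Let $-1<\tau_0<0$, and let $R\ge1$ be H\"older continuous with exponent $3/4$ on $[\tau_0,0]$. Let $w$ be smooth in $(\tau_0,0)\times\R^N$, with $|w|\le C(1+|y|^2)$. Assume that $F:=\partial_\tau w-\Delta w$ satisfies
$$
|F(\tau,y)|\le\frac C{|\tau|}\exp\Big(-\nu\frac{||y|-R(\tau)|}{|\tau|}\Big).
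$$
Then there are $C'>0$ and a continuous $g:\Sph\to\R$ such that, for every $\xi\ge1$,
$$
\limsup_{\tau\to0^-}\ \sup_{\e\in\Sph}\left|\frac{w(\tau,y^+)-w(\tau,y^-)}{|\tau|}-g(\e)\xi\right|\le C'\sqrt\xi,\qquad y^\pm:=(R(\tau)\pm\xi|\tau|)\e.
$$
\end{lemma}

\begin{proof}
Fix $\tau_*\in(\tau_0,0)$. For $\tau>\tau_*$, Duhamel's formula reads $w=w_*+I$, where
$$
w_*(\tau):=G_{\tau-\tau_*}*w(\tau_*),\qquad I(\tau):=\int_0^{\tau-\tau_*}G_\theta*F(\tau-\theta)\,d\theta.
$$
The function $w_*$ is smooth up to $\tau=0$. Hence, uniformly in $\e$,
\begin{equation}\label{smoothpart}
\frac{w_*(\tau,y^+)-w_*(\tau,y^-)}{|\tau|}\to g_{\tau_*}(\e)\,\xi,\qquad g_{\tau_*}(\e):=2\,\e\cdot\nabla w_*(0,R(0)\e).
\end{equation}

We now estimate $I$, with constants independent of $\tau_*$, $\xi$ and $\e$. Let $d:=\xi|\tau|$, and take $|\tau|$ so small that $d\le1/2$. For $y\in\R^N$, write $G^\pm:=G_\theta(y^\pm-y)$ and $\beta:=y\cdot\e-R(\tau)$. Then $G^+/G^-=e^{d\beta/\theta}$, so that
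\begin{equation}\label{mirror}
|G^+-G^-|\le\min\Big(1,\frac{d|\beta|}\theta\Big)(G^++G^-).
\end{equation}
Since $|y^\pm|\ge1/2$, we have
$$
|y^\pm-y|^2=(|y^\pm|-|y|)^2+2|y^\pm|(|y|-y\cdot\e)\ge|y|-y\cdot\e\geq0.
$$
Therefore $|\beta|\le||y|-R(\tau-\theta)|+C\theta^{3/4}+|y^\pm-y|^2$. As $\theta<1$, this yields
\begin{equation}\label{beta}
|\beta|\,G^\pm\le C\Big(\big||y|-R(\tau-\theta)\big|+\theta^{3/4}\Big)G_{2\theta}(y^\pm-y).
\end{equation}

The part of any sphere contained in a ball of radius $a$ has area at most $Ca^{N-1}$ (with the counting measure if $N=1$). So the integrals of $G_\theta(y^\pm-\cdot)$ and $G_{2\theta}(y^\pm-\cdot)$ over any sphere are at most $C\theta^{-1/2}$. We integrate in polar coordinates, using \eqref{mirror}, \eqref{beta}, the bound on $F$ and $|\tau-\theta|=|\tau|+\theta$. This gives
$$
\begin{aligned}
\int_{\R^N}|G^+-G^-|\,|F(\tau-\theta,y)|\,dy&\le C\theta^{-1/2}\min\Big(1,\frac{d(|\tau|+\theta^{3/4})}\theta\Big)\\
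&\le C\theta^{-1/2}\min\Big(1,\frac{d|\tau|}\theta\Big)+Cd\,\theta^{-3/4}.
\end{aligned}
$$
Integrating over $0<\theta<|\tau_*|$, we get
$$
|I(\tau,y^+)-I(\tau,y^-)|\le C\sqrt{d|\tau|}+Cd\,|\tau_*|^{1/4}.
$$
Together with \eqref{smoothpart}, this shows that
\begin{equation}\label{almost}
\limsup_{\tau\to0^-}\ \sup_{\e\in\Sph}\left|\frac{w(\tau,y^+)-w(\tau,y^-)}{|\tau|}-g_{\tau_*}(\e)\xi\right|\le C\sqrt\xi+C\xi|\tau_*|^{1/4}.
\end{equation}

We write \eqref{almost} for two times $\tau_*$ and $\tau_{**}$, divide by $\xi$, and let $\xi\to\infty$. We find
$$
\sup_{\Sph}|g_{\tau_*}-g_{\tau_{**}}|\le C\big(|\tau_*|^{1/4}+|\tau_{**}|^{1/4}\big).
$$
Hence $g_{\tau_*}$ converges uniformly to a continuous function $g$ as $\tau_*\to0^-$. Letting $\tau_*\to0^-$ in \eqref{almost} ends the proof.
\end{proof}

\end{document}
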